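\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\red}{{\rm red}}
\newcommand{\sep}{{\rm sep}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
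\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}

\title[Complete homogeneous varieties and normalizers]{Complete homogeneous varieties\\ and normalizers of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a semisimple group over a field of characteristic $p\geq 5$. Brion, Maccan and Srimathy have shown that every complete homogeneous $G$-variety embeds canonically into a product of twisted flag varieties under Frobenius twists of $G$. We give a short proof of this structure theorem which assumes nothing about non-smooth parabolic subgroups. It rests on one identity: in an adjoint group, a parabolic subgroup is the intersection of its first Frobenius thickening with the normalizer of its Lie algebra. As complements, we treat characteristics $2$ and $3$, and we recover the theorems of the same authors on root subgroups and on rationality.
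\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note is about complete varieties that are homogeneous under a semisimple group $G$, over any field $k$ of characteristic $p>0$. As in \cite{BMS}, they will be called \emph{twisted parabolic varieties}, and \emph{twisted flag varieties} when the stabilizers of geometric points are smooth. The word ``twisted'' is dropped when there is a $k$-rational point.

A typical example with non-smooth stabilizers is the variety of pairs $(\ell,W)$, where $\ell$ is a line in $V=k^n$ and $W$ is a $d$-dimensional subspace of the Frobenius twist $V^{(m)}$ containing $\ell^{(m)}$. Here $1<d<n$ and $m\geq1$. This variety lies in the product of a flag variety of $\mathbf{SL}(V)$ and a flag variety of $\mathbf{SL}(V)^{(m)}$.

Over an algebraically closed field, Wenzel \cite{Wenzel} proved that this picture is general if $p\geq5$: every parabolic subgroup is an intersection of maximal smooth ones, thickened by Frobenius kernels. See also Haboush and Lauritzen \cite{HL}. Sopkina \cite{Sopkina} classified, over any field, the connected subgroup schemes containing a split maximal torus. Maccan \cite{Maccan1,Maccan2} found the counterpart of Wenzel's description for $p=2,3$. Building on the results of Wenzel and Maccan, Brion, Maccan and Srimathy \cite{BMS} obtained a structure theorem over an arbitrary field. Our purpose is to prove it directly.

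\medskip
\noindent\textbf{The structure theorem.}
Let $X$ be a twisted parabolic $G$-variety. We will see that the sums of Galois orbits of Schubert divisor classes form a basis $(D_1,\ldots,D_s)$ of $\Pic(X)_\bQ$ which generates the semiample cone. This is the \emph{canonical basis} of \cite{BMS}. Write $\pi_j:X\to X'_j$ for the contraction defined by $D_j$. The following is \cite[Theorem D]{BMS}.

\begin{theoremA}[Theorems \ref{thm:wenzel} and \ref{thm:structure}]\label{thm:A}
Suppose that $p\geq5$.
\begin{enumerate}
\item[(i)] Exactly one action of $G$ on $X'_j$ makes $\pi_j$ equivariant, and $X'_j$ is then a twisted parabolic variety.
\item[(ii)] The $\pi_j$ define an equivariant closed immersion of $X$ into $X'_1\times\cdots\times X'_s$, whose image lies in every non-empty closed $G$-stable subscheme.
\item[(iii)] For each $j$ there is exactly one integer $m_j\geq0$ such that the action on $X'_j$ factors through an action of $G^{(m_j)}$ with smooth stabilizers.
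\item[(iv)] The group $\Pic(X'_j)$ is infinite cyclic, and $\pi_j^*$ sends its ample generator to a positive multiple of $D_j$.
\end{enumerate}
\end{theoremA}

Theorem \ref{thm:structure} also covers the weaker hypothesis of \cite[Theorem 6.10]{BMS}.

The key to the proof is that, for $G$ adjoint and $P$ a parabolic subgroup,
\begin{equation}\label{eqn:key}
P=N_G(\Lie P)\cap F^{-1}\big(F(P)\big),
\end{equation}
where $F$ is the Frobenius homomorphism. The first group on the right is smooth when $p\geq5$, and $F(P)$ is one step closer to being smooth than $P$. Wenzel's classification follows by induction. The contractions $\pi_j$ are defined over $k$ from the start, so the rest of Theorem \ref{thm:A} can be read off over the separable closure.

For comparison, the proof in \cite{BMS} quotes Wenzel's classification and Maccan's description of the contractions. It transfers them to separably closed fields by decomposing $P$ along root subgroups. It then descends homogeneous spaces, using the equality $N_G(P)=P$ and the $*$-action on Wenzel functions. None of these steps is needed here.

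\medskip
\noindent\textbf{Complements.}
The two other theorems displayed in the introduction of \cite{BMS} also have short proofs. The first one is \cite[Theorem A]{BMS}, and goes back to Wenzel over an algebraically closed field.

\begin{theoremA}[Theorem \ref{thm:roots}]\label{thm:B}
Let $k$ be separably closed and let $P\subset G$ contain a Borel subgroup. Then $P_\red$ is the largest smooth subgroup of $P$, and the scheme $P$ is the product of Frobenius kernels of root subgroups and of $P_\red$.
\end{theoremA}

With its help, our induction extends to $p=2,3$ and reproves Maccan's classification. A single argument handles all Dynkin diagrams with an edge of multiplicity $p$, and only type $G_2$ in characteristic two needs a computation. We deduce a version of Theorem \ref{thm:A} for all $p$, and then \cite[Theorem C and Remark 5.15]{BMS}:

\begin{theoremA}[Theorem \ref{thm:rational}]\label{thm:C}
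If $p\geq3$, or if the Dynkin diagram of $G$ has no component of type $G_2$, then every parabolic $G$-variety is a union of open subsets isomorphic to affine spaces.
\end{theoremA}

\noindent\textbf{Sources of the arguments.}
The theorems above belong to the authors cited; our contribution lies in the proofs, and several of their ingredients are borrowed. Normalizers of isotropy algebras were used by Borel and Remmert \cite{BR} and by Tits \cite{Tits} for compact complex homogeneous manifolds. For normalizers of Lie algebras of smooth subgroups, see \cite[Expos\'e XXII, 5.3]{SGA3}. The group $N_G(\Lie P)$ appears in the proof of \cite[Theorem 5.14]{BMS}, where its smoothness is derived from the classification; we go in the opposite direction. As in \cite{Wenzel}, the hypothesis on $p$ enters through the structure constants. The groups $\langle P,P^\alpha\rangle$, and the use of Lie subalgebras, Schubert curves and very special isogenies in this problem, come from \cite{Maccan1,Maccan2}. The computation of Picard groups from an open affine space, and the induction on dimension in Theorem \ref{thm:C}, follow \cite{BMS}. The proof of Theorem \ref{thm:B} combines two familiar devices: convex orders on roots, and limits along cocharacters \cite[\S2.1]{CGP}.

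\medskip
\noindent\textbf{Outline.}
Section \ref{sec:sep} treats separably closed fields and Section \ref{sec:any} arbitrary ones; together they prove Theorem \ref{thm:A}. Section \ref{sec:small} contains Theorem \ref{thm:B} and the small characteristics, and Section \ref{sec:rational} contains Theorem \ref{thm:C}.

\medskip
\noindent\textbf{Notation and conventions.}
We fix separable and algebraic closures $k^\sep\subset\bar k$, put $\Gamma=\Gal(k^\sep/k)$, and write $X^\sep$ for $X_{k^\sep}$. Varieties are geometrically integral. Subgroups, intersections, stabilizers and normalizers are taken in the sense of schemes, and $\langle H,H'\rangle$ is the smallest subgroup containing $H$ and $H'$.

The kernel of $F^m:G\to G^{(m)}$ is written ${}_mG$. For a subgroup $H$ we have ${}_mG\cdot H=(F^m)^{-1}(F^m(H))$, and $F^m(H)=H^{(m)}$ if $H$ is smooth. Subgroups of ${}_1G$, and the inclusions among them, are determined by their Lie algebras \cite[II, \S7, no.~4]{DG}.

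A \emph{contraction} is a morphism of projective varieties $f:X\to X'$ with $f_*\cO_X=\cO_{X'}$. A divisor class $D$ is \emph{semiample} if some positive multiple of it is base-point-free. There is then a unique contraction such that a positive multiple of $D$ is the pull-back of an ample class. We call it the contraction \emph{defined by} $D$. Semiampleness may be tested after a field extension, and this contraction commutes with field extensions.

\section{Parabolic varieties over a separably closed field}\label{sec:sep}

\subsection{Roots and reduced parts}
In this section $k=k^\sep$, so that $G$ is split. Choose a maximal torus and a Borel subgroup $T\subset B$, with roots, positive roots and simple roots $R\supset R^+\supset\Delta$. Let $\ft=\Lie T$. Each root $\gamma$ has a root subgroup $x_\gamma:\bG_a\simeq U_\gamma$, with Lie algebra $\fg_\gamma=ke_\gamma$. We use Chevalley's normalization \cite[\S4.2]{Carter}: if $\gamma$, $\delta$ and $\gamma+\delta$ are roots, then
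\begin{equation}\label{eqn:chevalley}
[e_\delta,e_\gamma]=\pm(r+1)e_{\gamma+\delta},\qquad r=\max\{i\mid\gamma-i\delta\in R\}.
\end{equation}
The integer $r+1$ is at most the largest multiplicity of an edge in the Dynkin diagram.

For $J\subset\Delta$, let $P^J$ be generated by $B$ and the $U_{-\beta}$ with $\beta\in\Delta\setminus J$. These are all the smooth subgroups containing $B$, over $k$ as well as over $\bar k$. The maximal proper ones are the $P^\alpha:=P^{\{\alpha\}}$, and $P^J=\bigcap_{\alpha\in J}P^\alpha$.

From now on $P$ is any subgroup containing $B$, and $\fp=\Lie P$.

\begin{lemma}\label{lem:red}
We have $P_\red=P^J$ for some $J\subset\Delta$. Hence $P$ is connected, $F^n(P)$ is smooth for large $n$, and the base point $o$ is the only $B$-fixed point in $(G/P)(\bar k)$.
\end{lemma}

\begin{proof}
The smooth group $(P_{\bar k})_\red$ equals $(P^J)_{\bar k}$ for some $J$. So $P^J$ is a reduced closed subscheme of $P$ with the same underlying space. Its ideal in $\cO(P)$ is nilpotent, whence $F^n(P)=(P^J)^{(n)}$ for large $n$. Finally, $(G/P)(\bar k)=(G/P^J)(\bar k)$.
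\end{proof}

\subsection{Wenzel type}
We first prove the identity (\ref{eqn:key}), which holds for all $p$.

\begin{lemma}\label{lem:key}
Let $G$ be adjoint and $Q=N_G(\fp)$. Then $\Lie Q=\fp$ and $P=Q\cap({}_1G\cdot P)$. If $\fp=\Lie P^I$ for some $I\subset\Delta$, then $Q=P^I$.
\end{lemma}

\begin{proof}
Since $Q\supset P\supset T$, the space $\Lie Q$ is the sum of $\ft$ and of some root spaces. Every root $\gamma$ belongs to a basis of the character group of $T$, so it has non-zero differential. Thus, if $\fg_\gamma\subset\Lie Q$ then
\[
\fg_\gamma=[\fg_\gamma,\ft]\subset[\Lie Q,\fp]\subset\fp.
\]
This gives $\Lie Q=\fp$, that is, $Q\cap{}_1G=P\cap{}_1G$. As $P\subset Q$, we obtain
\[
Q\cap({}_1G\cdot P)=(Q\cap{}_1G)\cdot P=P.
\]
If $\fp=\Lie P^I$, then the connected group $Q$ contains the smooth group $P^I$ and has the same Lie algebra, so the two are equal.
\end{proof}

\begin{definition}
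Following \cite{BMS}, we say that $P$ is \emph{of Wenzel type} if
\[
P=\bigcap_{\alpha\in J}{}_{m_\alpha}G\cdot P^\alpha
\]
for some $J\subset\Delta$ and integers $m_\alpha\geq0$. In that case $P_\red=P^J$.
\end{definition}

\begin{theorem}[Wenzel]\label{thm:wenzel}
Suppose that every edge of the Dynkin diagram has multiplicity less than $p$, as is the case for $p\geq5$. Then $P$ is of Wenzel type.
\end{theorem}

\begin{proof}
The center of $G$ lies in $B$, so $P$ and the ${}_mG\cdot P^\alpha$ are the preimages of the corresponding subgroups of the adjoint group. We may therefore take $G$ adjoint.

The constants in (\ref{eqn:chevalley}) are non-zero in $k$. So the roots of $\fp$ form a closed subset of $R$ containing $R^+$. Any such subset is the set of roots of some $P^I$ \cite[VI, \S1.7]{Bourbaki}. By Lemma \ref{lem:key},
\[
P=P^I\cap F^{-1}\big(F(P)\big).
\]
Now use induction on the least $n$ such that $F^n(P)$ is smooth, the case $n=0$ being clear. If $n>0$ then $F(P)\subset G^{(1)}$ is of Wenzel type. Hence $P$ is an intersection of groups ${}_mG\cdot P^\alpha$, and it suffices to keep the smallest $m$ for each $\alpha$.
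\end{proof}

\subsection{Picard group and contractions}
We say that $G$ has the \emph{intersection property} if
\begin{equation}\label{eqn:ip}
H=\bigcap_{\alpha\in\Delta}\langle H,P^\alpha\rangle\quad\text{for every subgroup } H\supset B.
\end{equation}
This is clear when all such $H$ are of Wenzel type. In fact it always holds (Theorem \ref{thm:maccan}).

Let $Y=G/P$ and $P_\red=P^J$, and let $U^-$ be the unipotent radical of the Borel subgroup opposite to $B$. The map $G/P^J\to Y$ is a homeomorphism. So, by the Bruhat decomposition, $U^-\cdot o$ is open in $Y$, and the irreducible components of its complement are the \emph{Schubert divisors} $D_\alpha$, $\alpha\in J$. The preimage of $D_\alpha$ in $G$ is, as a set, the closure of $U^-s_\alpha B$. An orbit of a rational point under a split unipotent group is an affine space \cite[Theorem 5]{Rosenlicht}. As $Y$ is smooth, it follows that
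\begin{equation}\label{eqn:pic}
\Pic(Y)=\bigoplus_{\alpha\in J}\bZ D_\alpha.
\end{equation}
For $\Omega\subset J$, put
\[
D_\Omega=\sum_{\alpha\in\Omega}D_\alpha,\qquad Q^\Omega=\langle P,P^\Omega\rangle,\qquad f_\Omega:Y\longrightarrow Y_\Omega:=G/Q^\Omega.
\]
When $\Omega=\{\alpha\}$ we write $Q^\alpha$, $f_\alpha$ and $Y_\alpha$.

\begin{proposition}\label{prop:contraction}
Suppose that $G$ has the intersection property.
\begin{enumerate}
\item[(i)] We have $Q^\Omega=\bigcap_{\alpha\in\Omega}Q^\alpha$ and $(Q^\Omega)_\red=P^\Omega$. In particular $P=\bigcap_{\alpha\in J}Q^\alpha$.
\item[(ii)] The map $f_\Omega^*$ embeds $\Pic(Y_\Omega)$ into $\bigoplus_{\alpha\in\Omega}\bZ D_\alpha$.
\item[(iii)] A class is semiample if and only if its coordinates in {\rm(\ref{eqn:pic})} are non-negative.
\item[(iv)] The contraction defined by $D_\Omega$ is $f_\Omega$.
\end{enumerate}
\end{proposition}

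\begin{proof}
(i) The group $\langle Q^\Omega,P^\alpha\rangle$ is $Q^\alpha$ if $\alpha\in\Omega$, and $G$ otherwise. So (\ref{eqn:ip}) gives the first equality, and the last one is the case $\Omega=J$. For $\alpha\in J$, the group $U_{-\alpha}$ lies in every $Q^\beta$ with $\beta\neq\alpha$ but not in $P$, hence not in $Q^\alpha$. Thus $(Q^\alpha)_\red=P^\alpha$, and $(Q^\Omega)_\red=P^\Omega$.

(ii) By (i), the Schubert divisors of $Y_\Omega$ are indexed by $\Omega$. The one indexed by $\alpha$ pulls back to a positive multiple of $D_\alpha$, as one sees on preimages in $G$. Now apply (\ref{eqn:pic}) to $Y_\Omega$.

(iii) The Schubert divisor of the projective variety $Y_\alpha$ generates its Picard group, so it is ample. Hence $D_\alpha$ is semiample. Conversely, the curve $C_\alpha=\overline{U_{-\alpha}\cdot o}$ is contracted by $f_\beta$ exactly when $\beta\neq\alpha$. So the degree of a class on $C_\alpha$ is a positive multiple of its $\alpha$-coordinate.

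(iv) By (i), $Y_\Omega$ embeds into $\prod_{\alpha\in\Omega}Y_\alpha$. Hence a positive multiple of $D_\Omega$ is the pull-back of an ample class on $Y_\Omega$. Let $Y\to Z\to Y_\Omega$ be the Stein factorization. The sheaf of algebras $(f_\Omega)_*\cO_Y$ is $G$-equivariant by flat base change, so $G$ acts on $Z$ compatibly with both maps. Thus $Z=G/H$, where $P\subset H\subset Q^\Omega$ and $\dim H=\dim Q^\Omega$. Then $H$ contains $(Q^\Omega)_\red=P^\Omega$, so $H=Q^\Omega$ by the definition of that group.
\end{proof}

\section{Twisted parabolic varieties over an arbitrary field}\label{sec:any}

Let $k$ be arbitrary, let $X$ be a twisted parabolic $G$-variety, and suppose that $G^\sep$ has the intersection property. Choose $T\subset B\subset G^\sep$. A split solvable group acting on a complete variety with a rational point fixes a rational point \cite[Proposition 15.2]{Borel}. Hence $X^\sep=G^\sep/P=Y$ with $P\supset B$, and we use the notation of Section \ref{sec:sep}.

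The group $\Gamma$ acts on $\Pic(Y)$ and preserves the monoid of semiample classes. This monoid is free on the $D_\alpha$, so $\Gamma$ permutes these classes, and thereby acts on $J$. The map $\Pic(X)\to\Pic(Y)^\Gamma$ is injective with torsion cokernel, as for any complete variety \cite[Lemme 6.3]{Sansuc}. So the $D_\Omega$, where $\Omega$ runs over the $\Gamma$-orbits in $J$, form a basis of $\Pic(X)_\bQ$ which generates the semiample cone. This is the canonical basis. Let
\[
\pi_\Omega:X\longrightarrow X'_\Omega
\]
be the contraction defined by $D_\Omega$. Its base change to $k^\sep$ is $f_\Omega$, by Proposition \ref{prop:contraction}(iv).

\begin{theorem}\label{thm:structure}
The contractions $\pi_\Omega$ satisfy assertions {\rm(i)}, {\rm(ii)} and {\rm(iv)} of Theorem \ref{thm:A}. If all subgroups of $G^\sep$ containing $B$ are of Wenzel type, they also satisfy {\rm(iii)}.
\end{theorem}

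In view of Theorem \ref{thm:wenzel}, this contains Theorem \ref{thm:A}.

\begin{proof}
(i) Since $f_\Omega$ is faithfully flat, only one action of $G^\sep$ on $Y_\Omega$ makes it equivariant. This action is therefore equal to its Galois conjugates, and so it is defined over $k$.

(ii) Over $k^\sep$, the product morphism identifies $Y$ with the orbit of the base point of $\prod_\Omega Y_\Omega$, because $\bigcap_\Omega Q^\Omega=P$. This orbit is complete, hence closed. Over $\bar k$, a non-empty closed $G$-stable subscheme contains a $B$-fixed point. By Lemma \ref{lem:red} this is the base point, so the subscheme contains the whole orbit.

(iv) By Proposition \ref{prop:contraction}(ii), pull-back embeds $\Pic(X'_\Omega)$ into
\[
\Big(\bigoplus_{\alpha\in\Omega}\bZ D_\alpha\Big)^\Gamma=\bZ D_\Omega.
\]
By the definition of $\pi_\Omega$, some ample class is sent to a positive multiple of $D_\Omega$.

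(iii) The conjugate of $f_\alpha$ by $\sigma\in\Gamma$ is the contraction defined by $D_{\sigma\alpha}$. Hence
\begin{equation}\label{eqn:conj}
{}^\sigma Y_\alpha\simeq Y_{\sigma\alpha}\quad\text{as $G^\sep$-varieties.}
\end{equation}
The group $Q^\alpha$ is of Wenzel type with reduced part $P^\alpha$, so $Q^\alpha={}_{m_\alpha}G^\sep\cdot P^\alpha$ for some $m_\alpha$. It meets $U_{-\alpha}$ in the $m_\alpha$-th Frobenius kernel. Therefore $m_\alpha$ is the largest $n$ such that ${}_nG^\sep$ acts trivially on $Y_\alpha$. Since Frobenius kernels are defined over $k$, (\ref{eqn:conj}) shows that $m_\alpha$ has a constant value $m$ on $\Omega$. Thus
\[
Q^\Omega=\bigcap_{\alpha\in\Omega}Q^\alpha=(F^m)^{-1}\big((P^\Omega)^{(m)}\big),
\]
and $G$ acts on $X'_\Omega$ through $G^{(m)}$ with smooth stabilizers. For $n>m$, the action does not factor through $G^{(n)}$. For $n<m$, the stabilizers in $G^{(n)}$ are proper subgroups containing its first Frobenius kernel, so they are not smooth.
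\end{proof}

\section{Root subgroups and small characteristics}\label{sec:small}

Until Subsection \ref{subsec:free}, we return to the setting of Section \ref{sec:sep}, with $k=k^\sep$ and $p$ arbitrary.

\subsection{Root subgroups}

\begin{theorem}\label{thm:roots}
The largest smooth subgroup of $P$ is $P_\red$. Let $\Phi$ be the set of roots $\gamma$ with $U_\gamma\not\subset P_\red$. For $\gamma\in\Phi$, the group $U_\gamma\cap P$ is the $m$-th Frobenius kernel of $U_\gamma$ for a unique $m\geq0$. For any ordering of $\Phi$, multiplication is an isomorphism of schemes
\[
\prod_{\gamma\in\Phi}(U_\gamma\cap P)\times P_\red\stackrel{\sim}{\longrightarrow}P.
\]
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lem:red}. Let $V$ be the unipotent radical of the parabolic subgroup opposite to $P_\red$. It is the product of the $U_\gamma$, $\gamma\in\Phi$, in any order \cite[14.4]{Borel}. The open subscheme $V\times P_\red$ of $G$ contains $P$. So $P=H\times P_\red$, where $H=V\cap P$ is infinitesimal. Each $U_\gamma\cap P$ is then an infinitesimal subgroup of $\bG_a$, that is, a Frobenius kernel.

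The roots in $\Phi$ are negative, and no two are proportional. So there are cocharacters $\mu,\nu$ of $T$ such that $\langle\gamma,\mu\rangle>0$ on $\Phi$ and the slopes $\langle\gamma,\nu\rangle/\langle\gamma,\mu\rangle$ are distinct. List $\Phi$ as $\gamma_1,\ldots,\gamma_d$ by increasing slope. The cocharacter $\lambda_i=\langle\gamma_i,\mu\rangle\nu-\langle\gamma_i,\nu\rangle\mu$ satisfies $\langle\gamma_i,\lambda_i\rangle=0$, and $\langle\gamma_j,\lambda_i\rangle>0$ for $j>i$.

Let $A$ be a $k$-algebra, and suppose that $h=x_{\gamma_i}(a_i)\cdots x_{\gamma_d}(a_d)$ lies in $H(A)$. Then
\[
\lambda_i(t)\,h\,\lambda_i(t)^{-1}=x_{\gamma_i}(a_i)\prod_{j>i}x_{\gamma_j}\big(t^{\langle\gamma_j,\lambda_i\rangle}a_j\big)
\]
lies in $H(A[t,t^{-1}])\cap V(A[t])=H(A[t])$. Setting $t=0$ gives $x_{\gamma_i}(a_i)\in H(A)$. Removing the factors one at a time, we find that $H=\prod_i(U_{\gamma_i}\cap P)$. For any other ordering, the multiplication map to $H$ is a closed immersion of finite schemes of the same length, hence an isomorphism.
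\end{proof}

Thus $P$ is generated by $T$ and the groups $U_\gamma\cap P$, where $\gamma$ runs over the roots of $\fp$. In particular,
\begin{equation}\label{eqn:inclusion}
\fp\subset\Lie P^I\quad\Longrightarrow\quad P\subset P^I.
\end{equation}
Also, if $G$ is simply connected then $P$ is the product of its intersections with the simple factors. Central isogenies do not affect the subgroups containing $B$. To classify these, we may thus assume that $G$ is \emph{simple and simply connected}. Theorem \ref{thm:wenzel} leaves two cases.

\subsection{An edge of multiplicity $p$}
In this case $G$ has a \emph{very special isogeny} $\rho:G\to G^\flat$, with the following properties \cite[7.1.2--7.1.5]{CGP}. Its kernel $N$ is the smallest non-central normal subgroup of $G$ contained in ${}_1G$, and the non-zero weights of $\Lie N$ are the short roots. The group $G^\flat$ is simply connected with the dual root system, and the composite of two successive very special isogenies is the Frobenius homomorphism.

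\begin{lemma}\label{lem:edge}
We have $P=P^I\cap(N\cdot P)$ for some $I\subset\Delta$.
\end{lemma}

\begin{proof}
Fix a scalar product invariant under the Weyl group. Let $S$ be the set of roots of $\fp$, let $S_0\subset S$ consist of the short ones, and put $\lambda=\sum_{\gamma\in S_0}\gamma$.

We claim that if $\gamma\in S_0$, $\delta\in S$ and $(\gamma,\delta)<0$, then $s_\delta\gamma\in S_0$. This is clear for $\gamma=-\delta$. Otherwise $s_\delta\gamma=\gamma+\delta$, since $\gamma$ is short. With $r$ as in (\ref{eqn:chevalley}), the $\delta$-string through $\gamma$ then has $2r+2$ elements. So either $r=0$, or $r=1$ and the type is $G_2$, in which case $p=3$. In both cases $[e_\delta,e_\gamma]\neq0$, and the claim follows.

Let $\delta\in S$. By the claim, each negative term $(\gamma,\delta)$ in the sum $(\lambda,\delta)$ is cancelled by the term $(s_\delta\gamma,\delta)$. Hence $(\lambda,\delta)\geq0$. If moreover $\delta$ is short and $-\delta\notin S$, then the term $(\delta,\delta)$ survives and $(\lambda,\delta)>0$.

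As $R^+\subset S$, the weight $\lambda$ is dominant. So the roots $\delta$ with $(\lambda,\delta)\geq0$ are those of some $P^I$, and $P\subset P^I$ by (\ref{eqn:inclusion}). A short root $\gamma\notin S$ has $-\gamma\in S_0$, hence $(\lambda,\gamma)<0$. Therefore $\Lie(P^I\cap N)\subset\fp$, so $P^I\cap N\subset P$. We conclude that $P^I\cap(N\cdot P)=(P^I\cap N)\cdot P=P$.
\end{proof}

\subsection{Type $G_2$ in characteristic two}
Here $G$ is adjoint, so Lemma \ref{lem:key} applies. Write $\Delta=\{\alpha,\beta\}$ with $\alpha$ short, and put
\[
\fq_1=\Lie P^\alpha\oplus\fg_{-2\alpha-\beta},\qquad \fq_2=\Lie P^\alpha\oplus\fg_{-\alpha}\oplus\fg_{-\alpha-\beta}.
\]

\begin{lemma}\label{lem:G2}
If $Q=N_G(\fp)$ is not smooth, then $\fp$ is $\fq_1$ or $\fq_2$, and $P^\alpha\subset Q\subset{}_1G\cdot P^\alpha$.
\end{lemma}

\begin{proof}
For roots $\gamma\neq\pm\delta$ and $r$ as in (\ref{eqn:chevalley}), we have \cite[\S4.3]{Carter}
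\begin{equation}\label{eqn:ad}
\Ad(x_\delta(t))\,e_\gamma=\sum_{i\geq0,\ \gamma+i\delta\in R}\pm\binom{r+i}{i}t^ie_{\gamma+i\delta}.
\end{equation}
Abbreviate $-i\alpha-j\beta$ to $ij$, and let $\Sigma$ be the set of negative roots of $\fp$. Since $\fp$ is stable under $U_\alpha$ and $U_\beta$, membership in $\Sigma$ obeys the rules
\[
32\Rightarrow31,\qquad 31\Rightarrow21,11,\qquad 21\Rightarrow01,\qquad 11\Rightarrow10,01.
\]
Since $\fp$ is a subalgebra, it also obeys
\[
(10\text{ and }01)\Rightarrow11,\qquad(10\text{ and }21)\Rightarrow31,\qquad(01\text{ and }31)\Rightarrow32.
\]
So either $\fp=\Lie G$, or $\Sigma$ is one of $\emptyset$, $\{10\}$, $\{01\}$, $\{01,21\}$, $\{01,10,11\}$. By Lemma \ref{lem:key}, $Q$ is smooth except in the last two cases, where $\fp$ is $\fq_1$ or $\fq_2$.

In these two cases the roots of $\fp$ are permuted by $s_\beta$, so $Q\supset P^\alpha$. Let $\delta$ be a root of $\fp$ but not of $P^\alpha$. According as $\delta$ is $21$, $10$ or $11$, take $\gamma=3\alpha+\beta$, $-\beta$ or $\beta$. Then $e_\gamma\in\fp$, $e_{\gamma+2\delta}\notin\fp$ and $r=0$. By (\ref{eqn:ad}), $x_\delta(t)\in Q$ forces $t^2=0$. Theorem \ref{thm:roots} applied to $Q$ now gives $Q\subset{}_1G\cdot P^\alpha$.
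\end{proof}

The groups $\cQ_i=N_G(\fq_i)$ are the two \emph{exotic} parabolics found in \cite[\S2.6]{Maccan1}. We refer to that paper for the projective geometry of $G/\cQ_i$, which is not used here.

\subsection{Statements for all characteristics}\label{subsec:free}
Define a chain of normal subgroups $K_n\subset G$, $n\geq0$, as follows. If there is an edge of multiplicity $p$, then $K_n$ is the kernel of $n$ successive very special isogenies. Otherwise $K_n={}_nG$.

\begin{theorem}[Maccan]\label{thm:maccan}
Let $G$ be simple and simply connected over $k=k^\sep$. Every subgroup $P\supset B$ is an intersection of groups of the form $K_n\cdot P^\alpha$ or, in type $G_2$ with $p=2$, of the form $(F^n)^{-1}(\cQ_i^{(n)})$. If $P_\red$ is a maximal smooth parabolic, then $P$ is one of these groups. Consequently, every semisimple group over $k$ has the intersection property.
\end{theorem}

\begin{proof}
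The first assertion is the induction of Theorem \ref{thm:wenzel}. When there is an edge of multiplicity $p$, replace $F$ by $\rho$ and use Lemma \ref{lem:edge}. For $G_2$ with $p=2$, use Lemmas \ref{lem:key} and \ref{lem:G2}.

For the second assertion, it suffices to see that the listed groups with reduced part $P^\alpha$ are closed under intersection. The $K_n\cdot P^\alpha$ form a chain. Each $(F^n)^{-1}(\cQ_i^{(n)})$ lies between the terms of index $n$ and $n+1$. Finally $\cQ_1\cap\cQ_2=P^\alpha$, by (\ref{eqn:inclusion}).

Each listed group contains some $P^\alpha$. This gives (\ref{eqn:ip}) for $G$, and the general case follows by the reductions after (\ref{eqn:inclusion}).
\end{proof}

Now let $k$ be arbitrary, and let $G$ be semisimple and simply connected. The products of the groups $K_n$ over the simple factors of $G^\sep$ are Galois-stable, so they come from subgroups of $G$, again written $K_n$. We obtain the following form of \cite[Theorem 6.14]{BMS}.

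\begin{corollary}\label{cor:all}
Assertions {\rm(i)}, {\rm(ii)} and {\rm(iv)} of Theorem \ref{thm:A} hold for all semisimple groups and all $p$. If $G$ is simply connected, then for each $\Omega$ the action on $X'_\Omega$ factors through some $G/K_n$, in such a way that either the stabilizers are smooth, or $p=2$ and $(X'_\Omega)^\sep$ is a power of one of the two varieties $G_2/\cQ_i$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorems \ref{thm:structure} and \ref{thm:maccan}. For $\alpha\in\Omega$, let $n$ be the largest integer such that $K_n$ acts trivially on $Y_\alpha$. By Theorem \ref{thm:maccan}, the stabilizer $H=Q^\alpha/K_n$ is smooth or comes from $\cQ_1$ or $\cQ_2$. In these three cases $\dim\Lie H-\dim H$ is respectively $0$, $1$ or $2$. By (\ref{eqn:conj}), neither this number nor $n$ depends on $\alpha\in\Omega$. In the exotic cases, $\Omega$ therefore consists of the short simple roots of distinct factors of type $G_2$. We conclude using $Q^\Omega=\bigcap_{\alpha\in\Omega}Q^\alpha$.
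\end{proof}

\section{Rationality of parabolic varieties}\label{sec:rational}

The field $k$ is arbitrary, and we keep the notation of Section \ref{sec:any}.

\begin{theorem}\label{thm:rational}
Suppose that $p\geq3$, or that $G^\sep$ has no factor of type $G_2$. If $X$ has a $k$-rational point $x$, then $X$ is covered by open subsets isomorphic to affine spaces.
\end{theorem}

\begin{proof}
We use induction on $\dim X$, which we may assume to be positive. Divide $G$ by the kernel of the action and pass to the simply connected cover. The kernel of the action is now central.

Choose a simple factor $G_1$ of $G^\sep$. It acts non-trivially, so some of its simple roots $\alpha$ lie in $J$. For these, Theorem \ref{thm:maccan} gives $Q^\alpha=K_{n_\alpha}\cdot P^\alpha$ with $K_{n_\alpha}\subset G_1$. Take $\alpha$ with $n_\alpha$ minimal. The normal subgroup $K_{n_\alpha}$ lies in every $Q^\beta$, hence in $P$, so it acts trivially on $Y$. This forces $n_\alpha=0$. Thus $Y_\alpha$ has smooth stabilizers. By (\ref{eqn:conj}), we get $Q^\Omega=P^\Omega$ for the orbit $\Omega$ of $\alpha$.

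Let $H\subset Q$ be the stabilizers of $x$ and of $\pi_\Omega(x)$. Then $Q$ is a proper smooth parabolic $k$-subgroup of $G$. Let $V$ be the unipotent radical of an opposite parabolic $k$-subgroup. By \cite[3.18 and 6.25]{BT}, $V$ is an affine space, and the $G(k)$-translates of the open subset $V\cdot Q\simeq V\times Q$ cover $G$. So $X=G/H$ is covered by open subsets isomorphic to $V\times Q/H$.

Over $\bar k$, the group $H$ contains a Borel subgroup of $Q$, hence the radical $R(Q)$. So $Q/H$ is a parabolic variety under the semisimple group $Q/R(Q)$, whose Dynkin diagram is contained in that of $G$. Since $\dim Q/H<\dim X$, the induction hypothesis applies.
\end{proof}

\begin{thebibliography}{SGA3}

\bibitem[Bor]{Borel} A.~Borel, \emph{Linear algebraic groups}, second edition, Grad. Texts in Math. 126, Springer, 1991.

\bibitem[BR]{BR} A.~Borel and R.~Remmert, \emph{\"Uber kompakte homogene K\"ahlersche Mannigfaltigkeiten}, Math. Ann. 145 (1962), 429--439.

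\bibitem[BT]{BT} A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965), 55--150.

\bibitem[Bou]{Bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem[BMS]{BMS} M.~Brion, M.~Maccan and S.~Srimathy, \emph{Complete homogeneous varieties over a field}, arXiv:2610.21497.

\bibitem[Car]{Carter} R.~W.~Carter, \emph{Simple groups of Lie type}, Wiley, 1972.

\bibitem[CGP]{CGP} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, second edition, Cambridge University Press, 2015.

\bibitem[DG]{DG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques}, Masson, 1970.

\bibitem[HL]{HL} W.~Haboush and N.~Lauritzen, \emph{Varieties of unseparated flags}, in: Linear algebraic groups and their representations, Contemp. Math. 153, Amer. Math. Soc., 1993, 35--57.

\bibitem[Ma1]{Maccan1} M.~Maccan, \emph{Projective homogeneous varieties of Picard rank one in small characteristic}, arXiv:2303.12391.

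\bibitem[Ma2]{Maccan2} M.~Maccan, \emph{Parabolic subgroups in characteristics two and three}, arXiv:2312.00415.

\bibitem[Ros]{Rosenlicht} M.~Rosenlicht, \emph{Questions of rationality for solvable algebraic groups over nonperfect fields}, Ann. Mat. Pura Appl. (4) 61 (1963), 97--120.

\bibitem[San]{Sansuc} J.-J.~Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. Reine Angew. Math. 327 (1981), 12--80.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem[Sop]{Sopkina} E.~Sopkina, \emph{Classification of all connected subgroup schemes of a reductive group containing a split maximal torus}, preprint, 2006, \url{https://www.math.uni-bielefeld.de/lag/man/215.pdf}.

\bibitem[Tit]{Tits} J.~Tits, \emph{Espaces homog\`enes complexes compacts}, Comment. Math. Helv. 37 (1962), 111--120.

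\bibitem[Wen]{Wenzel} C.~Wenzel, \emph{Classification of all parabolic subgroup-schemes of a reductive linear algebraic group over an algebraically closed field}, Trans. Amer. Math. Soc. 337 (1993), 211--218.

\end{thebibliography}

\end{document}
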